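\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}
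\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Exponential equidistribution of the motions of weighted periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a stable family of endomorphisms of $\P^k(\C)$ of degree $d$, we prove that the graphs of all the repelling periodic points in the Julia sets, suitably weighted, equidistribute towards the web of the corresponding equilibrium state. This holds for every Dini weight of oscillation less than $\log d$, and more generally under a pressure gap, with no assumption on the critical set. The convergence is exponential for H\"older weights. We also show that, for every endomorphism and every $\epsilon>0$, all but $O(d^{(k-1)n}e^{\epsilon n})$ points of period $n$ are repelling and in the Julia set.
\end{abstract}

\maketitle

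\section{Introduction}

Let $M$ be a connected and simply connected complex manifold, and let $f(\lambda,z)=(\lambda,f_\lambda(z))$ be a holomorphic self-map of $M\times\P^k$ such that all the $f_\lambda$ have algebraic degree $d\geq2$. We call $(M,f)$ a \emph{holomorphic family of endomorphisms of $\P^k$}. The \emph{Julia set} $J_\lambda$ is the support of the measure of maximal entropy $\mu_\lambda$ of $f_\lambda$. Following Berteloot, Bianchi, and Dupont \cite{BBD18}, the family is \emph{stable} if the sum of the Lyapunov exponents of $\mu_\lambda$ is pluriharmonic in $\lambda$.

Let $\J$ be the space of the holomorphic maps $\gamma\colon M\to\P^k$ with $\gamma(\lambda)\in J_\lambda$ for all $\lambda$, with the topology of local uniform convergence. For $\lambda\in M$ and $M'\Subset M$, set
\[
\F(\gamma)(\lambda):=f_\lambda(\gamma(\lambda)),\qquad p_\lambda(\gamma):=\gamma(\lambda),\qquad
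\dist_{M'}(\gamma,\gamma'):=\sup_{\lambda\in M'}\dist(\gamma(\lambda),\gamma'(\lambda)).
\]
An $\F$-invariant probability measure with compact support in $\J$ is called a \emph{web}. We will use the following two consequences of stability. The first one is due to Berteloot and Buff \cite{BeBu} in this generality, see also \cite[Lemma 2.5]{BBD18} and \cite{BJX}. The second one is \cite[Lemma 3.13]{BBD18}. We denote by $C_f$ the critical set of $f$.

\begin{theorem}\label{t:known}
Let $(M,f)$ be a stable family.
\begin{enumerate}
\item For every $n\geq1$ there is a finite set $\mathcal R_n\subset\J$ that each $p_\lambda$ maps bijectively onto the set of the repelling fixed points of $f_\lambda^n$ in $J_\lambda$. There is a web whose support contains all the sets $\mathcal R_n$.
\item For every $M'\Subset M$, the mass of $(f^n)_*[C_f]$ on $M'\times\P^k$ is $O(d^{(k-1)n})$.
\end{enumerate}
\end{theorem}

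This paper concerns the distribution of $\mathcal R_n$ when its elements are counted with weights. For a single endomorphism $f$ and a continuous \emph{weight} $\phi\colon\P^k\to\R$, write $S_n\phi:=\sum_{j<n}\phi\circ f^j$ and
\[
P(\phi):=\sup_\nu\Big(h_\nu+\int\phi\,d\nu\Big),
\]
where $\nu$ runs over the invariant probability measures and $h_\nu$ is the entropy. The measures attaining the supremum are the \emph{equilibrium states} of $\phi$. After earlier work of Urba\'nski and Zdunik \cite{UZ13}, Bianchi and Dinh \cite{BD23,BD24} proved that there is a unique equilibrium state $\mu_\phi$ under the following two conditions.
\begin{itemize}
\item[{\bf (A)}] The maximal local degree of $f^n$ grows subexponentially with $n$.
\item[{\bf (B)}] The modulus of continuity $\varpi$ of $\phi$ satisfies $\varpi(s)=O(|\log s|^{-q})$ for some $q>2$, and $\Omega(\phi):=\max\phi-\min\phi<\log d$.
\end{itemize}

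In a stable family, Bianchi and Rakhimov \cite{BR24} associate to every ergodic measure $\nu$ of $f_{\lambda_0}$ with $h_\nu>(k-1)\log d$ a web $\M_{\lambda_0,\nu}$ such that $(p_{\lambda_0})_*\M_{\lambda_0,\nu}=\nu$, see also \cite{BrR}. The main theorem of Bianchi and Br\'evard \cite{BiBr} states that, if $f_{\lambda_0}$ and $\phi$ satisfy {\bf (A)} and {\bf (B)}, then for every $M'\Subset M$ one can select sets $\mathcal P_{\phi,n}\subset\J$ of $n$-periodic graphs, repelling over $M'$, such that
\[
e^{-nP(\phi)}\sum_{\gamma\in\mathcal P_{\phi,n}}e^{S_n\phi(\gamma(\lambda_0))}\delta_\gamma\to\M_{\lambda_0,\mu_\phi}.
\]
The selection depends on $\phi$ and $M'$, and no speed is obtained. Theorem \ref{t:known} does not by itself allow one to take $\mathcal P_{\phi,n}=\mathcal R_n$. Indeed, for a general $\phi$, B\'ezout's theorem does not show that the cycles which were left out have a small total weight.

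\medskip

We remove {\bf (A)}, weaken both parts of {\bf (B)}, sum over the whole of $\mathcal R_n$, and obtain an exponential speed. Recall that $\phi$ is \emph{Dini} if $\int_0^1\varpi(s)s^{-1}ds<\infty$. This holds as soon as $q>1$ in {\bf (B)}. Consider the following conditions.
\begin{itemize}
\item[{\bf (P)}] $P(\phi)>(k-1)\log d+\max_\nu\int\phi\,d\nu$, the maximum being over the invariant probability measures.
\item[{\bf (E)}] Every equilibrium state of $\phi$ has entropy larger than $(k-1)\log d$.
\end{itemize}
Since $P(\phi)\geq k\log d+\min\phi$, we have
\[
\Omega(\phi)<\log d\quad\Longrightarrow\quad{\bf (P)}\quad\Longrightarrow\quad{\bf (E)}.
\]
The \emph{multipliers} of a fixed point $p$ of $f^n$ are the eigenvalues of $Df^n(p)$. We say that $p$ is \emph{degenerate} if it has a multiplier $w$ with $|w-1|<\exp(-e^{\sqrt n})$. Our main result is as follows.

\begin{theorem}\label{t:main}
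Let $(M,f)$ be a stable family of endomorphisms of $\P^k$, let $\lambda_0\in M$ be any parameter, and let $\phi$ be a Dini weight satisfying {\bf (P)} for $f_{\lambda_0}$. Then $\phi$ has a unique equilibrium state $\mu_\phi$, and
\[
\M_n:=e^{-nP(\phi)}\sum_{\gamma\in\mathcal R_n}e^{S_n\phi(\gamma(\lambda_0))}\delta_\gamma\to\M_{\lambda_0,\mu_\phi}\quad\mbox{ as } n\to\infty.
\]
If $\phi$ is H\"older, then for every $M'\Subset M$ and $0<\alpha\leq1$ there are $C>0$ and $0<\vartheta<1$ such that
\[
|\langle\M_n-\M_{\lambda_0,\mu_\phi},\Psi\rangle|\leq C\vartheta^n
\]
for all $n$ and all $\Psi\colon\J\to[-1,1]$ with $|\Psi(\gamma)-\Psi(\gamma')|\leq\dist_{M'}(\gamma,\gamma')^\alpha$.

If $\phi$ only satisfies {\bf (E)}, all these assertions hold once the graphs $\gamma$ with $\gamma(\lambda_0)$ degenerate are removed from the sum.
\end{theorem}

The proof goes through two results on a single endomorphism $f$, with measure of maximal entropy $\mu$ and Julia set $J$. We denote by $\Fix_n$ the set of the fixed points of $f^n$, and by $\Fix_n^\star$ the subset of the non-degenerate ones.

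\begin{theorem}\label{t:single}
Let $f$ be any endomorphism of $\P^k$ of degree $d\geq2$ and $\phi$ a Dini weight satisfying {\bf (E)}. Then $\phi$ has a unique equilibrium state $\mu_\phi$ and
\[
e^{-nP(\phi)}\sum_{p\in\Fix_n^\star}e^{S_n\phi(p)}\delta_p\to\mu_\phi.
\]
If $\phi$ is H\"older, the convergence is exponential on H\"older test functions. Under {\bf (P)}, the same holds for the sum over $\Fix_n$, with or without multiplicities.
\end{theorem}

\begin{theorem}\label{t:count}
Let $f$ be any endomorphism of $\P^k$ of degree $d\geq2$. For every $\epsilon>0$ there are $c,C>0$ such that the following holds for all $n\geq1$, the points of $\Fix_n$ being counted with multiplicity.
\begin{enumerate}
\item All but at most $Cd^{(k-1)n}e^{\epsilon n}$ points of $\Fix_n$ belong to $J$ and have all their multipliers of modulus at least $e^{cn}$.
\item For every $\mathcal C^2$ function $\xi$, we have $\big|d^{-kn}\sum_{p\in\Fix_n}\xi(p)-\langle\mu,\xi\rangle\big|\leq Cd^{-n}e^{\epsilon n}\|\xi\|_{\mathcal C^2}$.
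\end{enumerate}
\end{theorem}

The closest result to Theorem \ref{t:count} is due to de Th\'elin, Dinh, and Kaufmann \cite{DDK}. They obtain $O(\vartheta^nd^{kn})$ in (1), for any $c<\frac12\log d$, and $O(\vartheta^n)$ in (2), with a constant $\vartheta<1$ depending on $f$ and $c$. For $k=1$, Gauthier and Vigny \cite{GV} obtain the speed $(nd^{-n})^{1/2}$ on $\mathcal C^1$ test functions. Still for $k=1$, Theorem \ref{t:count} and Lemma \ref{l:nondeg} show that, for every rational map and every $\epsilon>0$, Bowen balls of small radius contain $O(e^{\epsilon n})$ points of period $n$. Such bunches of cycles were studied by Przytycki \cite{Prz} for quadratic polynomials.

\begin{remark}
The thresholds are sharp. Take $f=[z_0^d:\dots:z_k^d]$, $H=\{z_0=0\}$, and a smooth weight $0\leq\phi\leq\log d$ equal to $0$ on $J$ and to $\log d$ on $H$. As ergodic measures of entropy larger than $(k-1)\log d$ are supported on $J$, we have $P(\phi)=k\log d$. Both $\mu$ and the measure of maximal entropy of $f_{|H}$ are then equilibrium states. Hence uniqueness fails if equality is allowed in $\Omega(\phi)<\log d$, in {\bf (P)}, or in {\bf (E)}. For the weight $s\phi$ with $s>1$ and the constant family, the mass of $\M_n$ tends to $0$. The periodic points in $H$ also show that $d^{(k-1)n}$ and $d^{-n}$ cannot be replaced by smaller exponentials in Theorem \ref{t:count}.
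\end{remark}

\begin{remark}
For $k=1$, the conditions {\bf (P)} and {\bf (E)} are equivalent. For $k\geq2$, we do not know whether the degenerate cycles really have to be removed when {\bf (E)} holds and {\bf (P)} fails.
\end{remark}

The proof in \cite{BiBr} rests on the convergence of the transfer operator on continuous functions, which may fail without {\bf (A)}. We argue differently. In Section \ref{s:good} we show that an inverse branch can only stop existing, or contracting, along an orbit which shadows an orbit issued from the critical set or from a hyperplane. By Gromov's volume estimate such orbits are few; this elaborates on ideas of Briend and Duval \cite{BrD01}. We then count periodic points by means of a truncated Monge--Amp\`ere measure and Yomdin's theorem, which Burguet \cite{Bur} used to count saddles of surface diffeomorphisms. In Section \ref{s:nice} we deduce a coding with exponential tails. It uses nice, or nested, sets as in \cite{PRL,Pin}, and the tail estimate is in the spirit of \cite{BCS}; see \cite{SUZ} for an earlier inducing scheme on $\P^k$. In Section \ref{s:proof} we show that, up to an exponentially small weight, the branches of this coding extend to tubes over a fixed ball of parameters.

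\section{Good inverse branches and periodic points}\label{s:good}

\subsection{Pressure of sequences of sets}

In this section and the next, $f$ is a single endomorphism of $\P^k$ of degree $d\geq2$. We set $h_*:=(k-1)\log d$. We denote by $\omega=dd^c\log|Z|$ the Fubini--Study form, with $\int\omega^k=1$, and normalize the associated distance so that $\P^k$ has diameter $\pi/2$. Balls of radius at most $1/10$ are convex. The value of a constant $C$ may change from line to line.

An \emph{inverse branch of order $n$} on a connected open set $U$ is a holomorphic map $g$ with $f^n\circ g=\id_U$. We write $|g|:=n$ and call the maps $g_l:=f^{n-l}\circ g$, $0\leq l\leq n$, the \emph{truncations} of $g$. The set $g(U)$ is a connected component of $f^{-n}(U)$, and distinct branches of the same order on $U$ have disjoint images.

Set $\dist_n(x,y):=\max_{0\leq j<n}\dist(f^jx,f^jy)$ and let $B_n(x,\eta)$ be the corresponding open (Bowen) ball. For $E\subset\P^k$ and $\phi$ continuous, let $Z_n(E,\phi,\eta)$ be the supremum of $\sum_{x\in S}e^{S_n\phi(x)}$ over the sets $S\subset E$ which are $\eta$-separated for $\dist_n$. For a sequence of sets $(E_n)$, define
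\[
P((E_n),\phi):=\sup_{\eta>0}\limsup_{n\to\infty}\frac1n\log Z_n(E_n,\phi,\eta).
\]
By the variational principle, this is $P(\phi)$ when $E_n=\P^k$.

Yomdin's theorem \cite{Yom,Gro87,Buz} states that, given $\epsilon>0$, there are $\eta,C>0$ such that every $B_n(x,\eta)$ is covered by the images of at most $Ce^{\epsilon n}$ maps $\varsigma\colon[0,1]^{2k}\to\P^k$ of class $\mathcal C^1$ with $\|D(f^j\circ\varsigma)\|\leq C$ for $0\leq j\leq n$. Hence, given $\epsilon$ and $\phi$, for every small enough $\eta$ we have
\begin{equation}\label{e:Y1}
P((E_n),\phi)\leq\limsup_{n\to\infty}\frac1n\log Z_n(E_n,\phi,\eta)+\epsilon\quad\mbox{ for every sequence }(E_n)
\end{equation}
and
\begin{equation}\label{e:Y2}
\int_{B_n(x,\eta)}\omega_n^k\leq Ce^{\epsilon n}\quad\mbox{ for all $x$ and $n$, where }\omega_n:=\sum_{j=0}^n(f^j)^*\omega.
\end{equation}
Moreover, $\nu\mapsto h_\nu$ is upper semicontinuous \cite{New}, so that equilibrium states exist.

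We will also use Gromov's estimate \cite{Gro03,BrD01}: for every hypersurface $V$ and all $l\geq1$,
\begin{equation}\label{e:gromov}
Z_l(V,0,\eta)\leq C_\eta\deg(V)e^{h_*l}.
\end{equation}
Indeed, the image of $V$ in $(\P^k)^l$ by $(\id,f,\dots,f^{l-1})$ has mass $\deg(V)(1+\dots+d^{l-1})^{k-1}$. By Lelong's inequality, its mass in a ball of radius $\eta/2$ centred on it is bounded below independently of $l$.

\subsection{Abundance of good times}

\begin{definition}
Let $\chi>0$ and $N\geq10$. An integer $j\geq1$ is a \emph{$(\chi,N)$-good time} for $x$ if there is an inverse branch $g$ of order $j$ on $B(f^jx,1/N)$ with $g(f^jx)=x$ and $\Lip g_l\leq Ne^{-\chi l}$ for all $0\leq l\leq j$. For $0<\beta<1$, we denote by $E_n(\chi,N,\beta)$ the set of the points for which at least $\beta n$ of the times $1,\dots,n$ are not $(\chi,N)$-good.
\end{definition}

\begin{proposition}\label{p:good}
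Let $\phi$ be continuous and let $Q\in\R$ be such that $Z_l(V,\phi,\eta)\leq C_\eta e^{Ql}$ for all $l$ and $\eta$, whenever $V$ is a hyperplane or $C_f$. Let $\chi>0$ satisfy $Q+10\chi<P(\phi)$. Then, for all $0<\beta<1$ and $\epsilon>0$, there is $N$ such that
\[
P\big((E_n(\chi,N,\beta)),\phi\big)\leq P(\phi)-\beta\big(P(\phi)-Q-10\chi\big)+\epsilon.
\]
\end{proposition}

For $0<s\leq1$, let $\mathcal H_s$ be the family of the hyperplanes $\{z_i=cz_j\}$ with $i\neq j$, $c\in s\Z[\sqrt{-1}]$, and $|c|\leq3$. If a holomorphic map $\psi$ from the unit disc to $\P^k$ avoids all of them, then
\begin{equation}\label{e:landau}
\|\psi'(0)\|\leq As,
\end{equation}
where $A$ only depends on $k$. To see this, choose $j$ with $|z_j|$ maximal at $\psi(0)$. Each function $v=(z_i/z_j)\circ\psi$ with $i\neq j$ is holomorphic and omits two values $c$ and $c+s$ with $|v(0)-c|\leq s$. Landau's theorem applied to $(v-c)/s$ gives \eqref{e:landau}.

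Set $\mathcal V_l:=\{C_f\}\cup\mathcal H_{e^{-2\chi l}}$. We have $\Card\mathcal V_l\leq e^{5\chi l}$ for $l$ large.

\begin{lemma}\label{l:pullback}
Given $\chi,\eta>0$, for every large enough $L$ there is $N$ with the following property. If $j$ is not a $(\chi,N)$-good time for $x$, there is $1\leq l\leq j$ such that $B_{l'}(f^{j-l}x,\eta)$ meets an element of $\mathcal V_{l'}$, where $l':=\max(l,L)$.
\end{lemma}

\begin{proof}
As $f$ is finite, there is $0<\eta'\leq\eta$ such that the connected components of the preimage of any set of diameter less than $\eta'$ have diameter less than $\eta$. Assume that no $l$ as in the statement exists, and set $y_l:=f^{j-l}x$.

For $1\leq l\leq\min(L,j)$, we have $\dist(y_l,C_f)\geq\eta(\Lip f)^{-L}$. Hence there are $0<r<1/20$ and $A'$, independent of $x$ and $j$, such that for $0\leq l\leq\min(L,j)$ the inverse branch $g_l$ sending $y_0$ to $y_l$ is defined and $A'$-Lipschitz on $B(y_0,2r)$, with image of diameter less than $\eta'$.

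Set $U_l:=B(y_0,r(1+1/l))$. We show by induction on $l\leq j$ that $g_l$ is defined on $U_l$ and that $\diam g_l(U_l)<\eta'$. Take $l>L$, and let $D$ be the component of $f^{-1}(g_{l-1}(U_{l-1}))$ containing $y_l$. By induction, $D\subset B_l(y_l,\eta)$, so $D$ avoids all the elements of $\mathcal V_l$. In particular, $f\colon D\to g_{l-1}(U_{l-1})$ is an unramified covering of a simply connected set, and $g_l$ is defined on $U_{l-1}$. Applying \eqref{e:landau} on discs of radius comparable to $r/l^2$ gives
\[
\Lip (g_l)_{|U_l}\leq A''r^{-1}l^2e^{-2\chi l},
\]
where $A''$ only depends on $k$. So $\diam g_l(U_l)\leq4A''l^2e^{-2\chi l}$. This bound does not involve $r$, and is less than $\eta'$ if $L$ is large. This completes the induction. The Lipschitz bounds show that $j$ is $(\chi,N)$-good for some $N$ independent of $x$ and $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:good}]
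Write $P=P(\phi)$. Fix $\eta$ such that $\varpi(2\eta)\leq\epsilon$ and \eqref{e:Y1} holds at the scale $4\eta$. We can assume that $C_\eta\geq1$ and $Z_l(\P^k,\phi,\eta)\leq C_\eta e^{(P+\epsilon)l}$ for all $l$. Take $L$ large, and $N$ as in Lemma \ref{l:pullback}.

Let $x\in E_n:=E_n(\chi,N,\beta)$. To each time $j\leq n$ which is not good, the lemma associates the interval of integers $I=[j-l,j-l+l')\subset[0,n+L)$, which contains $j-1$, and an element of $\mathcal V_{|I|}$. Extract a minimal subfamily $I_1,\dots,I_s$ with the same union, ordered from left to right, and let $V_1,\dots,V_s$ be the associated hypersurfaces. Let $b\geq\beta n$ be the cardinality of $[0,n)\cap\bigcup I_i$. By minimality, both endpoints of $I_i$ increase strictly with $i$, and no integer is in three intervals. Hence
\[
\sum|I_i|\leq2(b+L)\quad\mbox{ and }\quad s\leq2n/L+2.
\]
If $L$ is large, there are then $O(e^{\epsilon n})$ possible families $(I_i)$, and $C_\eta^{2s+1}=O(e^{\epsilon n})$. For each family, there are $O(e^{10\chi b})$ choices of $(V_i)$.

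Fix $(I_i)$ and $(V_i)$, and let $E$ be the set of the corresponding points $x$. The sets $I'_i:=(I_i\cap[0,n))\setminus I_{i+1}$, with $I_{s+1}=\emptyset$, are disjoint initial segments of the $I_i$, of total length $b$. With at most $s+1$ further intervals, they form a partition of $[0,n)$. For each piece $[a,a+l)$ of this partition, fix a maximal $\eta$-separated set for $\dist_l$, in $V_i$ if the piece is $I_i'$ and in $\P^k$ otherwise. For $x\in E$, the point $f^ax$ is at $\dist_l$-distance less than $2\eta$ from a point of this set. Points which are $4\eta$-separated for $\dist_n$ give distinct lists of such points. Therefore
\[
Z_n(E,\phi,4\eta)\leq e^{\epsilon n}C_\eta^{2s+1}e^{Qb+(P+\epsilon)(n-b)}.
\]
Summing over the choices and using $b\geq\beta n$, we get
\[
Z_n(E_n,\phi,4\eta)\leq C\exp\big(nP-\beta n(P-Q-10\chi)+4\epsilon n\big).
\]
As $\epsilon$ is arbitrary, the assertion follows from \eqref{e:Y1}.
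\end{proof}

\subsection{Counting periodic points}

For $z\in\P^k$, let $Z,Z'\in\C^{k+1}$ be lifts of $z$ and $f^n(z)$. Set
\[
u_n(z):=\log\frac{|Z\wedge Z'|}{|Z||Z'|}=\log\sin\dist(z,f^nz)\quad\mbox{ and }\quad\theta_n:=\omega+(f^n)^*\omega.
\]
Then $u_n\leq0$ and $\theta_n+dd^cu_n\geq0$. For $K\geq1$, consider the positive measure
\[
\nu_{n,K}:=\big(\theta_n+dd^c\max(u_n,-K)\big)^k,
\]
whose mass is $(d^n+1)^k$. The point of the next lemma is that truncating at the distance $e^{-K}$ only costs a power of $K$.

\begin{lemma}\label{l:MA}
The following properties hold.
\begin{enumerate}
\item For every $\epsilon>0$ there are $\eta,C>0$ such that $\nu_{n,K}(B_n(x,\eta))\leq CK^ke^{\epsilon n}$ for all $x,n,K$.
\item If $D$ is a connected component of $\{u_n<1-K\}$, the number of points of $\Fix_n\cap D$, counted with multiplicity, is at most $\nu_{n,K}(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
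(1) Set $v:=\max(u_n,-K)$ and $S:=\theta_n+dd^cv$. Choose functions $0\leq\xi_j\leq1$, equal to $1$ on $B(f^jx,\eta)$, supported in $B(f^jx,2\eta)$, and with $\mathcal C^2$ norm bounded in terms of $\eta$. The product $\xi:=\prod_{j<n}\xi_j\circ f^j$ satisfies $\pm dd^c\xi\leq Cn^2\omega_n$. For $R:=S^{i-1}\wedge\omega_n^{k-i}$ with $1\leq i\leq k$, Stokes' formula gives
\[
\int_{B_n(x,\eta)}S\wedge R\leq\int\xi\,\theta_n\wedge R+\int v\,dd^c\xi\wedge R\leq Cn^2K\int_{B_n(x,2\eta)}\omega_n\wedge R.
\]
After $k$ such steps, we get $\nu_{n,K}(B_n(x,\eta))\leq Cn^{2k}K^k\int_{B_n(x,2^k\eta)}\omega_n^k$. We conclude by \eqref{e:Y2}.

(2) For $K'>K$, the functions $\max(u_n,-K)$ and $\max(u_n,-K')$ agree on $D$ outside the compact set $D\cap\{u_n\leq-K\}$. Let $0\leq\xi\leq1$ be a test function on $D$ equal to $1$ near this set. By Stokes' formula, $\langle\nu_{n,K},\xi\rangle=\langle\nu_{n,K'},\xi\rangle$. The poles of $u_n$ are the finitely many points of $\Fix_n$, so $\nu_{n,K'}\to(\theta_n+dd^cu_n)^k$ as $K'\to\infty$. In a chart at $p\in\Fix_n$ we have $u_n=\log|f^n(z)-z|+O(1)$. By the comparison theorem, the mass of the limit at $p$ is the multiplicity of $p$. See \cite[Chapter III]{Dem} for these two facts.
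\end{proof}

\begin{lemma}\label{l:nondeg}
For every $\epsilon>0$ there are $\eta,C>0$ such that $\Card(\Fix_n^\star\cap B_n(x,\eta))\leq Ce^{\epsilon n}$ for all $x$ and $n$. In particular, for every continuous $\phi$ and every sequence $(E_n)$,
\[
\limsup_{n\to\infty}\frac1n\log\sum_{p\in\Fix_n^\star\cap E_n}e^{S_n\phi(p)}\leq P((E_n),\phi).
\]
\end{lemma}

\begin{proof}
Take $p\in\Fix_n^\star$ and a unitary affine chart centred at $p$. For a constant $A$ depending only on $f$, the map $h:=f^n-\id$ is defined for $|z|\leq A^{-n}$, with first and second derivatives bounded by $A^n$. Moreover $|\det Dh(0)|\geq\exp(-ke^{\sqrt n})$. Set $\tau:=\exp(-2ke^{\sqrt n})$. For $n$ large, Taylor's formula gives $|h(z)|\geq\tau|z|$ for $|z|\leq\tau$. With $K:=5ke^{\sqrt n}$, the component of $\{u_n<1-K\}$ containing $p$ is then contained in $\{|z|<\tau\}\subset B_n(p,\eta)$, and contains no other point of $\Fix_n$. By Lemma \ref{l:MA} (2), we have
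\[
\Card(\Fix_n^\star\cap B_n(x,\eta))\leq\nu_{n,K}(B_n(x,2\eta)).
\]
As $K$ is subexponential, the first assertion follows from Lemma \ref{l:MA} (1). For the second one, cover $E_n$ with the Bowen balls centred on a maximal $\eta$-separated subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
We can assume that $n$ is large. By \eqref{e:gromov}, Proposition \ref{p:good} applies with $\phi=0$ and $Q=h_*$. Hence, for $\chi$ small and an integer $q$ large, there is $N$ such that $E_n:=E_n(\chi,N,1-1/q)$ satisfies $P((E_n),0)<h_*+\epsilon$. Every point outside $E_n$ has a good time in $(n/q,n]$.

Set $K:=n^2$, $\tau_n:=e^{-n^2/2}$, and
\[
A_n:=\{u_n<1-K\},\qquad A_n':=A_n\cap\bigcup_{0\leq s<n}f^{-s}(E_n).
\]
For $x\in A_n$ and $0\leq j\leq n$, we have $\dist(f^{n+j}x,f^jx)\leq\tau_n$. Thus $\dist_n(x,y)\leq\dist_n(f^sx,f^sy)+2\tau_n$ for $x,y\in A_n$ and $0\leq s<n$. It follows that $A'_n$ is covered by $O(ne^{(h_*+\epsilon)n})$ Bowen balls of any given radius. By Lemma \ref{l:MA} (1),
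\begin{equation}\label{e:irregular}
\nu_{n,K}(A_n')\leq Ce^{(h_*+3\epsilon)n}.
\end{equation}
For $p\in\Fix_n$, let $D_p$ be the component of $A_n$ containing $p$. Say that $p$ is \emph{regular} if $D_p\not\subset A_n'$. By Lemma \ref{l:MA} (2), the total multiplicity of the other points is bounded by \eqref{e:irregular}.

\medskip\noindent
\textbf{Claim.} If $p$ is regular, then $D_p\cap\Fix_n=\{p\}$ and $\diam D_p\leq4\tau_n$. Moreover, some point $p'$ of the cycle of $p$ is fixed by an inverse branch $g$ of order $n$ on $B(p',1/(2N))$ with $\Lip g\leq N^qe^{-\chi n}$.

\medskip
Take $x\in D_p\setminus A_n'$. Set $s_0:=0$ and, as long as $s_i<n$, choose $s_{i+1}$ so that $s_{i+1}-s_i\in(n/q,n]$ is a good time for $f^{s_i}x$. After at most $q$ steps, we reach a time $t\in[n,2n)$. Since $Ne^{-\chi n/q}\leq1$, the corresponding branches can be composed. We get a branch $G$ of order $t$ on $U:=B(f^tx,1/N)$ with $G(f^tx)=x$ and $\Lip G_l\leq N^qe^{-\chi l}$ for all $l\leq t$. The branch $g:=G_n$ is $\frac12$-Lipschitz and moves $f^tx$ by at most $\tau_n$. So it has a fixed point $p'$ with $\dist(p',f^tx)\leq2\tau_n$.

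Take $y\in D_p\cap G(U)$ and set $z:=f^ty$. Then $g(z)=f^{t-n}y$, hence $\dist(z,g(z))\leq\tau_n$ and $\dist(z,p')\leq2\tau_n$. Thus $D_p\cap G(U)$ lies in the compact subset $G(\overline B(p',2\tau_n))$ of $G(U)$. By connectedness, so does $D_p$, which gives the bound on the diameter. If moreover $y\in\Fix_n$, then $g(z)=z$, so $z=p'$ and $y=G(p')$. The Claim follows.

\medskip
In particular, regular points are simple and their multipliers have modulus at least $e^{\chi n/2}$. We now use the following consequence of Stokes' formula. If $S,S'$ are positive closed $(1,1)$-currents of mass $m$ with bounded potentials and $S-S'=dd^cv$, then
\begin{equation}\label{e:stokes}
|\langle S^k-S'^k,\xi\rangle|\leq C\|\xi\|_{\mathcal C^2}\|v\|_\infty m^{k-1}.
\end{equation}
Recall that $\mu=T^k$, where the Green current $T=\omega+dd^cv_0$ has a continuous potential $v_0$, and that $(f^n)^*\omega=d^nT-dd^c(v_0\circ f^n)$, see \cite{DS10}.

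Let $p'\notin J$ and $g$ be as in the Claim, and set $U':=B(p',1/(2N))$. As $J$ is closed and backward invariant and the iterates of $g$ converge to $p'$, the ball $U'$ is disjoint from $J$. For $n$ large, $g(U')\subset B(p',1/(8N))$, so $g(U')$ is at distance at least $1/(4N)$ from $J$. Its mass for $(f^n)^*\omega^k$ is the volume of $U'$. The sets $g(U')$ associated to distinct points $p'$ are disjoint. Otherwise the two branches would agree on the intersection of the two balls, and one contraction would fix both centres. By \eqref{e:stokes}, the mass of $(f^n)^*\omega^k$ at distance at least $1/(4N)$ from $J$ is $O(d^{(k-1)n})$. Hence there are $O(nd^{(k-1)n})$ regular points outside $J$. This proves (1).

For (2), recall that $\Fix_n$ has $d^{kn}+O(d^{(k-1)n})$ points with multiplicity. For $p$ regular, the sets $D_p$ are disjoint and $\nu_{n,K}(D_p)\geq1$. So $\nu_{n,K}$ is the sum of one probability measure on each of them and of a positive measure. Comparing the total masses, the latter has mass $O(e^{(h_*+3\epsilon)n})$. By the Claim,
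\[
\Big|\sum_{p\in\Fix_n}\xi(p)-\langle\nu_{n,K},\xi\rangle\Big|\leq Ce^{(h_*+3\epsilon)n}\|\xi\|_{\mathcal C^1}.
\]
Finally, \eqref{e:stokes} gives $|\langle\nu_{n,K}-(d^n+1)^k\mu,\xi\rangle|\leq Cn^2d^{(k-1)n}\|\xi\|_{\mathcal C^2}$. As $\epsilon$ is arbitrary, (2) follows.
\end{proof}

\section{Nice inverse branches for equilibrium states}\label{s:nice}

In this section we prove Theorem \ref{t:single}. We fix a Dini weight $\phi$ satisfying {\bf (E)}. Subtracting a constant, we assume that $P(\phi)=0$.

\subsection{Construction of a nice set}

Let $\hat f$ be the shift on the space of the full orbits $\hat x=(x_n)_{n\in\Z}$, and let $\hat\nu$ be the lift of an invariant measure $\nu$. Given $\chi$, let $\hat Y_N$ be the set of the $\hat x$ such that, for all $n\geq1$, the time $n$ is $(\chi,N)$-good for $x_{-n}$.

We use the following known properties of an ergodic measure $\nu$ with $h_\nu>h_*$, see \cite{dT,Dup,DS10,BeD}. It is supported on $J$ and gives no mass to proper analytic sets. Its Lyapunov exponents are at least $(h_\nu-h_*)/2$. If $\chi$ is smaller than all of them, then $\hat\nu(\bigcup_N\hat Y_N)=1$.

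\begin{lemma}\label{l:chi}
There are $t>1$ and $\chi>0$ such that $\chi$ is smaller than the Lyapunov exponents of $\mu$ and of all the ergodic equilibrium states of $\phi$, and
\begin{equation}\label{e:t}
P(t\phi)+(t-1)h_*<-11t\chi.
\end{equation}
Moreover, for every $0<\beta<1$ there is $N$ such that $P((E_n(\chi,N,\beta)),\phi)<0$.
\end{lemma}

\begin{proof}
For $t>1$, let $\nu_t$ be an equilibrium state of $t\phi$. As $P(\phi)=0$, we have $P(t\phi)\leq-(t-1)h_{\nu_t}$. Along a sequence $t\to1$, the measures $\nu_t$ converge to some $\nu$, and $h_{\nu_t}=P(t\phi)-t\int\phi\,d\nu_t\to-\int\phi\,d\nu$. By semicontinuity, $\nu$ is an equilibrium state of $\phi$, and this limit is $h_\nu>h_*$. Hence $P(t\phi)+(t-1)h_*<0$ for some $t>1$. On the compact set of the equilibrium states, $h_\nu=-\int\phi\,d\nu$ is continuous, so its minimum is larger than $h_*$. Every small $\chi$ then satisfies the first assertion.

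If $V$ is a hyperplane or $C_f$, H\"older's inequality, \eqref{e:gromov}, and \eqref{e:t} give
\[
Z_l(V,\phi,\eta)^t\leq Z_l(\P^k,t\phi,\eta)\,Z_l(V,0,\eta)^{t-1}\leq C_\eta e^{-11t\chi l}.
\]
We conclude by Proposition \ref{p:good} with $Q=-11\chi$.
\end{proof}

We fix such $t$ and $\chi$ until the end of the paper.

\begin{lemma}\label{l:connect}
Let $o\notin\bigcup_{l\geq1}f^l(C_f)$. There is $N_0$ such that, for every open set $D$ meeting $J$ and every large enough $m$, the time $m$ is $(\chi,N_0)$-good for some point of $D\cap f^{-m}(o)$.
\end{lemma}

\begin{proof}
Choose $N$ and a ball $U$ of radius $1/(4N)$ such that $\hat Y:=\hat Y_N\cap\{x_0\in U\}$ has positive $\hat\mu$-measure. The preimages of $o$ equidistribute towards $\mu$, see \cite{BrD01,DS10}. So some inverse branch $h$ sends a ball centred at $o$ into $U$. Take an open set $D'\Subset D$ meeting $J$. As $\hat\mu$ is mixing, for every large $m$ there is $\hat x\in\hat Y$ with $x_{-(m-|h|)}\in D'$. The branch $g$ of order $m-|h|$ along $\hat x$ is defined on $U$, and $g(U)\subset D$ if $m$ is large. The point $g(h(o))$ has the required property, with $N_0$ depending only on $N$ and $h$.
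\end{proof}

Fix an ergodic equilibrium state $\nu$, and $N_0$ with $\hat\nu(\hat Y_{N_0})>0$. Choose a point $o\in J$ in the support of the image of $\hat\nu_{|\hat Y_{N_0}}$ by $\hat x\mapsto x_0$. Since this image is bounded by $\nu$, we can take $o$ non-periodic and outside $\bigcup_{l\geq1}f^l(C_f)$. Increase $N_0$ so that Lemma \ref{l:connect} holds. Choose $l_0$ with $e^{\chi l_0/2}\geq10N_0$, and then $r<1/(10N_0)$ such that the ball $B:=B(o,4r)$ satisfies $f^l(B)\cap B=\emptyset$ for $1\leq l<l_0$.

\begin{definition}
An inverse branch $g$ on $B$ is \emph{fast} if $\Lip g_l\leq N_0e^{-\chi l}$ for all $l\leq|g|$. It is \emph{admissible} if, for all $1\leq l\leq|g|$,
\[
\Lip g_l\leq N_0e^{-\chi l/2},\quad\mbox{ and }\quad\Lip g_l\leq\tfrac1{10}e^{-\chi l/2}\ \mbox{ whenever }g_l(B)\cap B\neq\emptyset.
\]
\end{definition}

An admissible branch satisfies $\diam g(B)\leq e^{-\chi|g|/2}$. The following properties follow directly from the definition and the choice of $l_0$ and $r$.
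\begin{itemize}
\item[{\bf (I1)}] Fast branches and truncations of admissible branches are admissible.
\item[{\bf (I2)}] If $g$ and $h$ are admissible and $h(B)\subset B$, then $g\circ h$ is admissible.
\item[{\bf (I3)}] Let $h$ be fast, and let $g$ be an inverse branch on a ball containing $h(B)$, with $\Lip g_l\leq Ae^{-\chi l/2}$ for all $l\leq|g|$. If $e^{\chi|h|/2}\geq10AN_0$, then $g\circ h$ is admissible.
\end{itemize}

\begin{lemma}\label{l:nice}
There is an open set $W$ with $B(o,r)\subset W\subset B(o,2r)$ such that every admissible $g$ with $g(W)\cap W\neq\emptyset$ satisfies $g(W)\subset W$.
\end{lemma}

\begin{proof}
Set $U:=B(o,r)$. All the branches below are admissible. Let $W_n$ be the connected component of $\bigcup_{0\leq|g|\leq n}g(U)$ containing $U$. We show by induction that $W_n\subset B(o,2r)$. The set $W_n$ is the union of $U$ and of the components $X$ of $\bigcup_{1\leq|g|\leq n}g(U)$ which meet $U$. Given such $X$, take $g$ of minimal order $m\geq1$ with $g(U)\subset X$. By {\bf (I1)}, we have $f^m(X)\subset W_{n-m}\subset B$, hence $X\subset g(B)$. As $g(B)$ meets $B$, its diameter is at most $8r/10$. This completes the induction.

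The set $W:=\bigcup W_n$ is the component of $\bigcup_gg(U)$ containing $U$. It is a union of sets $h(U)$, and each such $h$ satisfies $h(B)\subset B$. By {\bf (I2)}, for every admissible $g$ the set $g(W)$ is a connected subset of $\bigcup_{g'}g'(U)$. So it is contained in $W$ or disjoint from it.
\end{proof}

Let $\Sg$ be the set of the admissible branches $g$ with $|g|\geq1$ and $g(W)\subset W$. Such a branch is $\frac1{10}$-Lipschitz and sends $B$ into itself, so $\Sg$ is a semigroup. By Lemma \ref{l:connect}, it has elements of every large order. Each $g\in\Sg$ has a unique fixed point $p_g=\lim_j g^j(o)$, which belongs to $\overline{g(W)}\cap J$. This point is repelling, belongs to $\Fix^\star_{|g|}$, and determines $g$ among the branches of the same order.

Suppose that $g,g'\in\Sg$ are distinct, $|g'|\leq|g|$, and $g(W)\cap g'(W)\neq\emptyset$. Then $|g'|<|g|$, and the truncation $h:=f^{|g'|}\circ g$ satisfies $h(W)\cap W\neq\emptyset$. So $h\in\Sg$ and $g=g'h$. Let $\A$ be the set of the elements of $\Sg$ which are not a product of two others. By the above, the sets $a(W)$, $a\in\A$, are disjoint, and $\Sg$ is the free semigroup on $\A$. We call \emph{letters} and \emph{words} the elements of $\A$ and $\Sg$. Define the closed set
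\[
X_n:=\P^k\setminus\bigcup\big\{g(W)\colon g\mbox{ admissible},\ 1\leq|g|<n\big\}.
\]
The same argument and Lemma \ref{l:nice} give
\begin{equation}\label{e:letters}
\overline{a(W)}\subset X_{|a|}\quad\mbox{ for every }a\in\A.
\end{equation}

\subsection{Coding and uniqueness}

Let $\Sigma$ be the set of the pairs $y=(a_1a_2\ldots;i)$ with $a_j\in\A$ and $0\leq i<|a_1|$. Set $\sigma(y):=(a_1a_2\ldots;i+1)$ if $i+1<|a_1|$, and $\sigma(y):=(a_2a_3\ldots;0)$ otherwise. This is a one-sided Markov shift on the countable set of states $(a,i)$. It is topologically mixing, since $\Sg$ has elements of every large order. Let $\Sigma_0:=\{i=0\}$. For a word $u$ and $i$ less than the order of its first letter, let $[u;i]$ be the cylinder of the points $(u\ldots;i)$, and set $[u]:=[u;0]$. The map
\[
\pi\colon\Sigma\to J,\qquad\pi(a_1a_2\ldots;i):=f^i\big(\lim_{s\to\infty}a_1\cdots a_s(o)\big)
\]
satisfies $\pi\circ\sigma=f\circ\pi$ and
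\begin{equation}\label{e:cyl}
\pi([u;i])\subset u_{|u|-i}(\overline W),\qquad\diam\pi([u;i])\leq e^{-\chi(|u|-i)/2}.
\end{equation}
As $\phi$ is Dini, $\phi\circ\pi$ has summable variations. For $u\in\Sg$, set $\Phi_u:=(S_{|u|}\phi)\circ u$. For $x,x'\in B$, we have
\begin{equation}\label{e:dist}
|\Phi_u(x)-\Phi_u(x')|\leq\tilde\varpi(\dist(x,x')),\quad\mbox{ where }\tilde\varpi(s):=\sum_{l\geq1}\varpi(N_0e^{-\chi l/2}s).
\end{equation}
Note that $\tilde\varpi(s)\to0$ as $s\to0$, and that $\tilde\varpi(s)=O(s^{\alpha_0})$ if $\phi$ is $\alpha_0$-H\"older.

The fixed points of $\sigma^n$ are the points $(ggg\ldots;i)$ with $|g|=n$, and $\pi$ sends such a point to $f^i(p_g)$. Define the $\sigma$-invariant measure
\[
\tilde\mu_n:=\sum_{\sigma^ny=y}e^{S_n\phi(\pi y)}\delta_y.
\]
The Gurevich pressure of $\phi\circ\pi$ is $P_G:=\lim\frac1n\log\tilde\mu_n[a]$, for any letter $a$. By Lemma \ref{l:nondeg}, we have $P_G\leq0$. Let $\Lambda\psi(y):=\sum_{\sigma y'=y}e^{\phi(\pi y')}\psi(y')$ be the transfer operator. The following results of Sarig and Buzzi--Sarig \cite{Sar99,BS03,Sar15} hold for any bounded weight with summable variations and finite Gurevich pressure on a mixing countable Markov shift.

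\begin{theorem}\label{t:sarig}
The pressure $P_G$ is the supremum of $h_{\tilde\nu}+\int\phi\circ\pi\,d\tilde\nu$ over the $\sigma$-invariant probability measures $\tilde\nu$, and at most one measure $\tilde\mu$ attains it. If $\tilde\mu$ exists and $P_G=0$, then $\tilde\mu=\varrho\,\tilde m$, where $\varrho$ is positive and continuous, $\tilde m$ is finite and positive on cylinders, $\Lambda^*\tilde m=\tilde m$, and $\Lambda^n\mathbf 1_{[u]}\to\tilde m[u]\varrho$ pointwise for every $u$.
\end{theorem}

\begin{proposition}\label{p:unique}
We have $P_G=0$, the measure $\tilde\mu$ exists, and $\mu_\phi:=\pi_*\tilde\mu=\nu$ is the only equilibrium state of $\phi$.
\end{proposition}

\begin{proof}
Let $\hat W$ be the set of the $\hat x$ with $x_0\in W$ such that, for every $n$, we have $x_{-n}=g(x_0)$ for an admissible $g$ of order $n$. It contains $\hat Y_{N_0}\cap\{x_0\in W\}$, so $\hat\nu(\hat W)>0$. If $\hat x$ and $\hat f^n\hat x$ are in $\hat W$ with $n\geq1$, then $x_0=g(x_n)$ for a word $g=a_1\cdots a_s$ of order $n$, and $\hat f^{|a_1|}\hat x\in\hat W$ by {\bf (I1)} and {\bf (I2)}. Hence two consecutive visits to $\hat W$ are linked by a letter.

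Let $\nu'$ be an ergodic equilibrium state with $\hat\nu'(\hat W)>0$. Almost every $\hat x$ visits $\hat W$ infinitely often in the past and in the future. Let $-i\leq0$ be the last non-positive time of visit, and $a_1,a_2,\dots$ the letters linking the visits from that time on. The map $\iota(\hat x):=(a_1a_2\ldots;i)$ satisfies $\iota\circ\hat f=\sigma\circ\iota$ and $\pi(\iota(\hat x))=x_0$. So $\iota_*\hat\nu'$ is invariant and has $\nu'$ as a factor. Its entropy is thus at least $h_{\nu'}$. Since $P_G\leq0$, Theorem \ref{t:sarig} gives $P_G=0$, $\iota_*\hat\nu'=\tilde\mu$, and $\nu'=\pi_*\tilde\mu$. This applies in particular to $\nu$. So $\nu'=\nu$, and
\begin{equation}\label{e:full}
\hat\nu\big(\hat W\cap\{x_0\in w(W)\}\big)\geq\tilde\mu[w]>0\quad\mbox{ for all }w\in\Sg.
\end{equation}

Let now $\nu'$ be any ergodic equilibrium state, and let $B',W',\Sg',\hat W'$ be the objects constructed from $\nu'$ instead of $\nu$. By Lemma \ref{l:connect}, there are fast branches $h\colon B\to W'$ and $h'\colon B'\to W$ of arbitrarily large orders. By {\bf (I3)}, $w:=h\circ h'$ belongs to $\Sg'$. Again by {\bf (I3)}, $g'\circ h$ is admissible on $B$ whenever $g'$ is admissible on $B'$. Hence $\hat f^{|h|}$ sends $\hat W'\cap\{x_0\in w(W')\}$ into $\hat W$. By \eqref{e:full} for $\nu'$, we get $\hat\nu'(\hat W)>0$, and so $\nu'=\nu$. We conclude by the ergodic decomposition.
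\end{proof}

\subsection{Exponential tails}

\begin{proposition}\label{p:tail}
There is $\delta>0$ such that $\sum_{p\in\Fix_n^\star\cap X_n}e^{S_n\phi(p)}\leq Ce^{-\delta n}$ for all $n$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:nondeg}, it is enough to show that $P((X_n),\phi)<0$. Set $c:=\hat\mu_\phi(\hat Y_{N_0}\cap\{x_0\in W\})>0$. By Lemma \ref{l:chi}, there is $N$ such that $E_n:=E_n(\chi,N,c/4)$ satisfies $P((E_n),\phi)<0$. Fix $m$ with $e^{\chi m/2}\geq10NN_0$. Let $O$ be the union of the sets $h(W)$ over the fast branches $h$ of order $m$. This set is open and, by invariance, $\mu_\phi(O)\geq c$.

Let $j$ be a $(\chi,N)$-good time for $x$, with branch $g$, and assume that $f^jx\in h(W)$ for some $h$ as above. Then $h(B)\subset B(f^jx,1/N)$. By {\bf (I3)}, $g\circ h$ is admissible of order $j+m$, and $x\in g(h(W))$. So $x\notin X_n$ if $j+m<n$. It follows that, for $n$ large, the points of $X_n\setminus E_n$ visit $O$ at most $cn/2$ times before the time $n$.

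Assume that $P((X_n\setminus E_n),\phi)\geq0$. We apply Misiurewicz's construction, from the proof of the variational principle \cite[Theorem 9.10]{Wal}, to separated subsets of $X_n\setminus E_n$. For every $\epsilon>0$, it gives an invariant measure $\nu'$ with $h_{\nu'}+\int\phi\,d\nu'\geq-\epsilon$, which is a limit of averages of measures $\frac1n\sum_{j<n}\delta_{f^jx}$ with $x\in X_n\setminus E_n$. As $O$ is open, $\nu'(O)\leq c/2$, and this condition is closed. By the semicontinuity of the entropy, some equilibrium state gives mass at most $c/2$ to $O$. This contradicts Proposition \ref{p:unique}.
\end{proof}

\begin{lemma}\label{l:compare}
The total variation of $\pi_*\tilde\mu_n-\sum_{p\in\Fix_n^\star}e^{S_n\phi(p)}\delta_p$ is at most $Cn^2e^{-\delta n}$.
\end{lemma}

\begin{proof}
The map $\pi$ sends the fixed points of $\sigma^n$ into $\Fix_n^\star$. It is at most $n$-to-one on them, since $i$ and $f^i(p_g)$ determine $g$. By Proposition \ref{p:tail}, it is enough to show that, if the cycle of $p\in\Fix_n$ avoids $X_n$, then $p$ is the image of exactly one fixed point of $\sigma^n$.

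Every point of this cycle is of the form $g(x)$, where $x\in W$ is in the cycle and $g$ is admissible of positive order. Start from a point of the cycle in $W$ and repeat this $n$ times. All the branches obtained are in $\Sg$. Their product is a word $G$ with $|G|\geq n$ which sends a point $x\in W$ of the cycle into the cycle. The truncation $G_n$ then fixes $x$, and so belongs to $\Sg$. The $\sigma$-orbit $\mathcal O$ of $(G_nG_n\ldots;0)$ is mapped by $\pi$ onto the cycle, and $\pi(\mathcal O\cap\Sigma_0)\subset W$. In particular, $p=\pi(y)$ for some $y\in\mathcal O$.

Let $y'$ be any fixed point of $\sigma^n$ with $\pi(y')=\pi(y)$. We show that $y'=y$. Applying a power of $\sigma$ to both points, we can assume that $y'=(g'g'\ldots;0)$ and $y=(gg\ldots;i)$, with $|g|=|g'|=n$. Then $p_{g'}=f^i(p_g)$ and $p_g\in W$. Hence $p_g=g(p_g)$ belongs to the open set $a(W)$, where $a$ is the first letter of $g$. The truncation $g'_i$ sends $p_{g'}\in\overline W$ to $p_g$, so $g'_i(W)$ meets $a(W)$. As $i<|a|$, \eqref{e:letters} forces $i=0$. Then $p_g=p_{g'}$, and $y=y'$.
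\end{proof}

\subsection{Equidistribution in the symbolic space}

For $j\geq1$ and a function $\psi$ on $\overline W$, set $\L_j\psi:=\sum_{v\in\Sg,|v|=j}e^{\Phi_v}\,\psi\circ v$, and let $\L_0:=\id$. For $y\in\Sigma_0$ and $u\in\Sg$, Theorem \ref{t:sarig} gives
\begin{equation}\label{e:renewal}
\L_j(e^{\Phi_u})(\pi y)=\Lambda^{j+|u|}\mathbf 1_{[u]}(y)\to\tilde m[u]\varrho(y)\quad\mbox{ as }j\to\infty.
\end{equation}
By \eqref{e:dist}, it follows that
\begin{equation}\label{e:rho}
|\log\varrho(y)-\log\varrho(y')|\leq\tilde\varpi(\dist(\pi y,\pi y'))\quad\mbox{ for }y,y'\in\Sigma_0.
\end{equation}
As $\Lambda^*\tilde m=\tilde m$, we have $\tilde m[u]=\int_{\Sigma_0}e^{\Phi_u\circ\pi}d\tilde m$. In particular $\tilde m(\Sigma_0)$ is finite, and there is $C_0\geq1$ such that
\begin{equation}\label{e:gibbs}
C_0^{-1}\tilde\mu[u]\leq e^{\Phi_u}\leq C_0\tilde\mu[u]\ \mbox{ on }B\quad\mbox{ and }\quad\tilde\mu[uv]\leq C_0\tilde\mu[u]\tilde\mu[v]\qquad\mbox{for all }u,v\in\Sg.
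\end{equation}
Together with \eqref{e:letters} and Proposition \ref{p:tail}, this gives
\begin{equation}\label{e:tail}
\sum_{a\in\A,\,|a|\geq n}\tilde\mu[a]\leq Ce^{-\delta n}.
\end{equation}

The next lemma is an operator renewal argument, as in \cite{Sar02}.

\begin{lemma}\label{l:rate}
If $\phi$ is H\"older, there is $\vartheta_0<1$ such that the error in \eqref{e:renewal} is at most $C\vartheta_0^j\tilde\mu[u]$, uniformly in $u$ and $y$.
\end{lemma}

\begin{proof}
Let $\alpha_0$ be a H\"older exponent of $\phi$, and $\|\cdot\|$ the norm of $\mathcal C^{\alpha_0}(\overline W)$. By \eqref{e:dist} and \eqref{e:gibbs}, we have $\|e^{\Phi_u}\|\leq C\tilde\mu[u]$. By \eqref{e:tail}, the operator $R(z)\psi:=\sum_{a\in\A}z^{|a|}e^{\Phi_a}\psi\circ a$ depends holomorphically on $z$ for $|z|<e^\delta$. The cylinders of the words with $s$ letters are disjoint, and these words are $10^{-s}$-Lipschitz. Hence
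\[
\|R(z)^s\psi\|\leq C10^{-\alpha_0s}\|\psi\|+C\|\psi\|_\infty\quad\mbox{ for }|z|\leq1\mbox{ and }s\geq1.
\]
By Hennion's theorem \cite{Hen}, the essential spectral radius of $R(z)$ is less than $1$ for $|z|\leq1$. So $\id-R(z)$ is a Fredholm operator for $z$ in a disc of radius larger than $1$. It is invertible at $z=0$. By the analytic Fredholm theorem, its inverse is meromorphic in this disc. As $\Sg$ is free, this inverse is $\sum_jz^j\L_j$ near $0$. Therefore, in the operator norm,
\[
\L_j=\sum_\zeta\zeta^{-j}\Pi_\zeta(j)+O(\vartheta_0^j)
\]
for some $\vartheta_0<1$. Here the sum is over the finitely many poles with $|\zeta|\leq1$, and the $\Pi_\zeta$ are polynomials with operator coefficients. Apply this to $e^{\Phi_u}$ and evaluate at $\pi y$. The finite sum becomes an exponential polynomial in $j$, with bases of modulus at least $1$, which converges by \eqref{e:renewal}. It is therefore constant, equal to $\tilde m[u]\varrho(y)$.
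\end{proof}

Let $\mathcal U_m$ be the finite set of the words $u=a_1\cdots a_s$ with $|a_1\cdots a_{s-1}|<2m\leq|u|$ and $|a_j|\leq m$ for all $j$. Such words satisfy $|u|<3m$. Let $\mathcal C_m$ be the family of all the cylinders $[u;i]$ with $u\in\mathcal U_m$. They are pairwise disjoint. Set
\[
\Delta_{n,m}:=(\tilde\mu_n+\tilde\mu)\Big(\Sigma\setminus\bigcup_{c\in\mathcal C_m}c\Big)+\sum_{c\in\mathcal C_m}|\tilde\mu_n(c)-\tilde\mu(c)|.
\]

\begin{proposition}\label{p:symbolic}
We have $\lim_{m\to\infty}\limsup_{n\to\infty}\Delta_{n,m}=0$. If $\phi$ is H\"older, $\Delta_{n,\lfloor n/4\rfloor}$ tends to $0$ exponentially fast.
\end{proposition}

\begin{proof}
Since $\sigma^{-i}[u;i]=[u]$, each of $\tilde\mu$ and $\tilde\mu_n$ gives the same mass to $[u;i]$ and $[u]$. For $|u|\leq n$, we have
\begin{equation}\label{e:mun}
\tilde\mu_n[u]=\sum_{|v|=n-|u|}e^{\Phi_{uv}(p_{uv})},
\end{equation}
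where $v\in\Sg\cup\{\id\}$. By \eqref{e:gibbs}, this is at most $C_0\tilde\mu[u]$. For a letter $a$ with $|a|>n$, we have $\tilde\mu_n[a]=0$. If $y$ is in no cylinder of $\mathcal C_m$, the first letter of $\sigma^jy$ has order larger than $m$ for some $0\leq j<2m$. By invariance and \eqref{e:tail}, the first term of $\Delta_{n,m}$ is at most
\[
2m(C_0+1)\sum_{|a|>m}|a|\,\tilde\mu[a]\leq Ce^{-\delta m/2}.
\]

Take $u\in\mathcal U_m$, $n\geq3m$, and $y\in[u]$. The points $p_{uv}$ and the set $\pi([u])$ lie in $u(B)$, whose diameter is at most $e^{-\chi m}$. By \eqref{e:dist}, \eqref{e:rho}, and \eqref{e:mun}, the logarithms of both ratios
\[
\frac{\tilde\mu_n[u]}{\L_{n-|u|}(e^{\Phi_u})(\pi y)}\quad\mbox{ and }\quad\frac{\tilde\mu[u]}{\tilde m[u]\varrho(y)}
\]
have modulus at most $\tilde\varpi(e^{-\chi m})$. By \eqref{e:renewal}, the upper limit in $n$ of the second term of $\Delta_{n,m}$ is at most $C\tilde\varpi(e^{-\chi m})$. If $\phi$ is H\"older, Lemma \ref{l:rate} bounds this term by $C\tilde\varpi(e^{-\chi m})+C\vartheta_0^{n-3m}$. Both assertions follow.
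\end{proof}

\begin{proof}[Proof of Theorem \ref{t:single}]
Uniqueness is given by Proposition \ref{p:unique}. By \eqref{e:cyl}, we have $\diam\pi(c)\leq e^{-\chi m/2}$ for $c\in\mathcal C_m$. If $\xi$ has modulus of continuity $\varpi_\xi$, we get
\[
|\langle\pi_*\tilde\mu_n-\mu_\phi,\xi\rangle|\leq\varpi_\xi(e^{-\chi m/2})+\|\xi\|_\infty\Delta_{n,m}.
\]
The assertions on $\Fix_n^\star$ follow from Proposition \ref{p:symbolic} and Lemma \ref{l:compare}.

Assume now {\bf (P)}. The points of $\Fix_n^\star$ are simple. By Theorem \ref{t:count}, the other points of $\Fix_n$ have total multiplicity $O(e^{(h_*+\epsilon)n})$ for every $\epsilon>0$. Moreover, $\frac1n\max S_n\phi$ converges to $\max_\nu\int\phi\,d\nu<-h_*$. So there is $\delta'>0$ such that, counting multiplicities,
\begin{equation}\label{e:degenerate}
\sum_{p\in\Fix_n\setminus\Fix_n^\star}e^{S_n\phi(p)}\leq Ce^{-\delta'n}.
\end{equation}
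This gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

From now on, $(M,f)$ is a stable family and $\ell:=\dim M\geq1$. The weight $\phi$ is Dini, satisfies {\bf (E)} for $f_{\lambda_0}$, and $P(\phi)=0$. We apply Section \ref{s:nice} to $f_{\lambda_0}$ and keep its notations. We fix coordinates centred at $\lambda_0=0$, defined on the ball $\B_2$, where $\B_\rho:=\{|\lambda|<\rho\}$.

\subsection{Extension of the inverse branches to tubes}

For $0<\rho\leq1/2$ and a real number $s\geq0$, consider the tube
\[
T_s:=\B_{\rho(1+\frac1{s+2})}\times B\big(o,r(3+\tfrac1{s+2})\big).
\]
These tubes decrease with $s$ and contain $\B_\rho\times B(o,3r)$. They are convex when we use a unitary affine chart centred at $o$.

\begin{definition}
An admissible branch $g$ is \emph{$\rho$-persistent} if, for every $l\leq|g|$, there is an inverse branch $(\lambda,z)\mapsto(\lambda,g_l^\lambda(z))$ of $f^l$ on $T_l$ with $g^0_l=g_l$ and $\|Dg_l^\lambda(z)\|\leq2N_0e^{-\chi l/2}$ for all $(\lambda,z)\in T_l$.
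\end{definition}

There are finitely many branches of each order. So, given $L$, all the admissible branches of order at most $L$ are $\rho$-persistent if $\rho$ is small enough. To make use of this, we need estimates which are uniform in $\rho$.

\begin{lemma}\label{l:failure}
The number of admissible branches $g$ of order $l$ which are not $\rho$-persistent, while $g_{l-1}$ is, is at most $Ce^{(h_*+2\chi)l}$, where $C$ is independent of $l$ and $\rho$.
\end{lemma}

\begin{proof}
Set $\kappa:=dd^c|\lambda|^2$. We compute volumes with the K\"ahler form $\rho^{-2}\kappa+\omega$. For this form, the tubes do not depend on $\rho$ up to isometry. For $s\leq l$, the tube $T_s$ contains the $(c/l^2)$-neighbourhood of $T_{s+1/2}$, for a constant $c>0$.

Set $S:=(f^l)_*[C_f]$. Its mass on $\B_{2\rho}\times\P^k$ is a fixed linear combination of
\[
\rho^{-2\ell}\int_{\B_{2\rho}\times\P^k}S\wedge\omega^{k-1}\wedge\kappa^\ell\quad\mbox{ and }\quad\rho^{-2(\ell-1)}\int_{\B_{2\rho}\times\P^k}S\wedge\omega^k\wedge\kappa^{\ell-1}.
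\]
The direct images of $S\wedge\omega^{k-1}$ and $S\wedge\omega^k$ on $\B_2$ are positive closed currents of bidimension $(\ell,\ell)$ and $(\ell-1,\ell-1)$. By Lelong's monotonicity formula, both quantities are non-decreasing in $\rho$. By Theorem \ref{t:known} (2), they are $O(e^{h_*l})$ uniformly in $\rho\leq1/2$.

Let $g$ be as in the statement, and let $h$ be the extension of $g_{l-1}$ to $T_{l-1}$. Assume first that $h(T_{l-1/2})$ meets $f(C_f)$. Then $h^{-1}(f(C_f))$ is a hypersurface of $T_{l-1}$ which meets $T_{l-1/2}$. By Lelong's inequality, its volume is at least $C^{-1}l^{-4(\ell+k)}$. Distinct branches $h$ have disjoint images, so the sum of the currents of integration on these hypersurfaces is bounded by $S$. Each $h$ corresponds to at most $d^k$ branches $g$. Hence this case concerns at most $Cl^{4(\ell+k)}e^{h_*l}$ branches.

In the other case, $f$ is unramified above the simply connected set $h(T_{l-1/2})$, and $g$ extends to $T_{l-1/2}$. As $g$ is not $\rho$-persistent, $\|Dg^\lambda(z)\|>e^{-\chi l/2}$ at some point of $T_l$. Let $F_\lambda$ be homogeneous lifts of the $f_\lambda$, holomorphic in $\lambda\in\B_2$. The quantity $d^{-l}\log|F^l_\lambda(Z)|-\log|Z|$ is bounded, uniformly in $l$, $Z\neq0$, and $\lambda\in\B_1$. As $T_{l-1/2}$ is convex, the map $g^\lambda(z)$ has a holomorphic lift $\tilde g$ to $\C^{k+1}\setminus\{0\}$. Multiplying it by a $d^l$-th root of a non-vanishing function, we can assume that $F_\lambda^l(\tilde g(\lambda,z))=(1,z)$. Then $C^{-1}\leq|\tilde g|\leq C$. So $\|Dg^\lambda(z)\|$ is uniformly comparable to the norm of the holomorphic map $(\tilde g\wedge\partial\tilde g/\partial z_i)_{1\leq i\leq k}$. The submean inequality gives
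\[
\int_{T_{l-1/2}}\|Dg^\lambda(z)\|^2\,d\mathrm{vol}\geq C^{-1}l^{-4(\ell+k)}e^{-\chi l}.
\]
On the other hand, for each $\lambda$ the maps $g^\lambda$ have disjoint images, so that
\[
\sum_g\int(g^\lambda)^*\omega\wedge\omega^{k-1}\leq\int_{\P^k}\omega\wedge(f_\lambda^l)^*\omega^{k-1}=e^{h_*l}.
\]
Integrating in $\lambda$, we see that this case concerns at most $Cl^{4(\ell+k)}e^{(h_*+\chi)l}$ branches.
\end{proof}

Call a word $a_1\cdots a_s$ a \emph{$\rho$-obstruction} if it is not $\rho$-persistent while $a_2\cdots a_s$ is. Here the empty word is the identity, which is $\rho$-persistent.

\begin{lemma}\label{l:obstruction}
There is $\delta_1>0$ such that $C_0\sum_we^{\delta_1|w|}\tilde\mu[w]\leq1/2$ for all small enough $\rho$, the sum being over the $\rho$-obstructions.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<1$ with $\epsilon k\log d<\chi$, and consider the $\rho$-obstructions $w$ of order $n$. Their cylinders are disjoint. By \eqref{e:tail}, those with $|a_1|\geq\epsilon n$ have total measure at most $Ce^{-\delta\epsilon n}$. For the others, the shortest truncation which is not $\rho$-persistent has order $l>(1-\epsilon)n$. By Lemma \ref{l:failure}, their number is at most
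\[
\sum_{(1-\epsilon)n<l\leq n}Ce^{(h_*+2\chi)l}d^{k(n-l)}\leq Ce^{(h_*+3\chi)n}.
\]
By \eqref{e:gibbs}, H\"older's inequality, Lemma \ref{l:nondeg}, and \eqref{e:t}, their total measure is at most
\[
C\Big(e^{(t-1)(h_*+3\chi)n}\sum_{p\in\Fix_n^\star}e^{tS_n\phi(p)}\Big)^{1/t}\leq Ce^{-8\chi n}.
\]
So the $\rho$-obstructions of order $n$ have total measure at most $Ce^{-2\delta_1n}$, with $C$ and $\delta_1>0$ independent of $\rho$. The lemma follows, as the minimal order of a $\rho$-obstruction tends to infinity when $\rho\to0$.
\end{proof}

\begin{proposition}\label{p:tubes}
Let $\K\subset\J$ be compact, with $\F(\K)\subset\K$. There are $\rho>0$ and, for every $m\geq1$, a subfamily $\mathcal C_m'\subset\mathcal C_m$ such that
\begin{enumerate}
\item $\sum_{c\in\mathcal C_m\setminus\mathcal C'_m}\tilde\mu(c)\leq2m^2e^{-\delta_1m/2}$;
\item if $c\in\mathcal C'_m$ and $\gamma,\gamma'\in\K$ satisfy $\gamma(0),\gamma'(0)\in\pi(c)$, then $\dist_{\B_\rho}(\gamma,\gamma')\leq2e^{-\chi m/4}$.
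\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\rho$ as in Lemma \ref{l:obstruction}. By equicontinuity, we can assume that $\gamma(\B_\rho)\subset B(o,3r)$ for all $\gamma\in\K$ with $\gamma(0)\in\overline W$.

If a word is not $\rho$-persistent, its shortest suffix which is not $\rho$-persistent is a $\rho$-obstruction. Removing this suffix and repeating, we write every word as $u=v\,w^{(s)}\cdots w^{(1)}$, where $s\geq0$, the $w^{(j)}$ are $\rho$-obstructions, and $v$ is $\rho$-persistent, possibly empty. Let $\mathcal C_m'$ consist of the cylinders $[u;i]\in\mathcal C_m$ for which $|v|\geq3m/2$.

For the other words $u\in\mathcal U_m$, the obstructions have total order larger than $m/2$. Set $\tilde\mu[\id]:=1$. By \eqref{e:gibbs} and Lemma \ref{l:obstruction}, the sum of $\tilde\mu[u]$ over these words is at most
\[
\sum_{|v|<3m/2}\tilde\mu[v]\sum_{s\geq1}2^{-s}e^{-\delta_1m/2}\leq2me^{-\delta_1m/2}.
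\]
Each word gives at most $m$ cylinders. This proves (1).

Take $c=[u;i]\in\mathcal C_m'$ and set $j:=|v|-i>m/2$. Let $\gamma\in\K$ satisfy $\gamma(0)\in\pi(c)$. By \eqref{e:cyl}, we have $\gamma(0)\in v_j(\overline W)$. So $\F^j\gamma\in\K$ sends $0$ into $\overline W$, and its graph over $\B_\rho$ lies in $\B_\rho\times B(o,3r)\subset T_j$. As $f^j$ is injective near $(0,\gamma(0))$, the identity
\[
\gamma(\lambda)=v_j^\lambda\big(\F^j\gamma(\lambda)\big)
\]
holds near $0$, and hence on $\B_\rho$. The same is true for $\gamma'$. Thus $\dist_{\B_\rho}(\gamma,\gamma')\leq6r\cdot2N_0e^{-\chi j/2}$, which gives (2).
\end{proof}

\subsection{Convergence of the weighted graphs}

The following standard lemma transfers the estimates from $\B_\rho$ to $M$.

\begin{lemma}\label{l:hadamard}
Let $\K\subset\J$ be compact, $0<\rho\leq1/2$, and $M'\Subset M$. There are $C,b>0$ such that $\dist_{M'}\leq C(\dist_{\B_\rho})^b$ on $\K\times\K$.
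\end{lemma}

\begin{proof}
By equicontinuity, every point of $M$ is the centre of a coordinate ball on which each $\gamma\in\K$ has a holomorphic lift $\tilde\gamma$ with $1\leq|\tilde\gamma|\leq2$. On such a ball, $\dist(\gamma(\lambda),\gamma'(\lambda))$ is comparable to the norm of the bounded holomorphic map $\tilde\gamma\wedge\tilde\gamma'$. By Hadamard's three-circle theorem, its supremum on a given compact subset is at most a constant times a fixed power of its supremum on a given non-empty open subset. We conclude by joining $\B_\rho$ to the points of $\overline{M'}$ with finitely many chains of such balls.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
By Proposition \ref{p:unique}, $\mu_\phi$ is unique and ergodic. By {\bf (E)}, the web $\M:=\M_{\lambda_0,\mu_\phi}$ is defined. Let $\K$ be the union of $\Supp\M$ and of the support of the web in Theorem \ref{t:known} (1). It is compact, contains all the sets $\mathcal R_n$, and satisfies $\F(\K)\subset\K$. Let $\rho$ and $\mathcal C'_m$ be given by Proposition \ref{p:tubes}.

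Let $\M_n^\star$ be the measure obtained from $\M_n$ by removing the graphs which are degenerate at $\lambda_0$. Under {\bf (P)}, the mass of $\M_n-\M_n^\star$ is exponentially small by \eqref{e:degenerate}. So it is enough to treat $\M_n^\star$ under {\bf (E)}.

If $\sigma^ny=y$, then $\pi(y)$ is a non-degenerate repelling fixed point of $f_{\lambda_0}^n$ in $J_{\lambda_0}$. Let $\Gamma(y)\in\mathcal R_n$ be its motion. As $p_{\lambda_0}$ is injective on $\mathcal R_n$, Lemma \ref{l:compare} shows that the total variation of $\M_n^\star-\Gamma_*\tilde\mu_n$ is at most $Cn^2e^{-\delta n}$.

Disintegrate $\M$ with respect to $p_{\lambda_0}$. Since $(p_{\lambda_0})_*\M=\mu_\phi=\pi_*\tilde\mu$, we have
\[
\M=\int_\Sigma\M^{\pi(y)}\,d\tilde\mu(y),
\]
where $\M^x$ is a probability measure on $\{\gamma\in\K\colon\gamma(\lambda_0)=x\}$. For $c\in\mathcal C'_m$, the measures $\int_c\M^{\pi(y)}d\tilde\mu(y)$ and $\Gamma_*(\mathbf 1_c\tilde\mu_n)$ have masses $\tilde\mu(c)$ and $\tilde\mu_n(c)$. Both are carried by $\K\cap p_{\lambda_0}^{-1}(\pi(c))$. By Proposition \ref{p:tubes} (2), this set has diameter at most $2e^{-\chi m/4}$ for $\dist_{\B_\rho}$.

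Let $\Psi$ be continuous on $\J$, with $|\Psi|\leq1$ on $\K$. By Lemma \ref{l:hadamard}, $\dist_{\B_\rho}$ defines the topology of the compact set $\K$. Let $\varpi_\Psi$ be the modulus of continuity of $\Psi_{|\K}$ for this distance. Summing over the cylinders and using Proposition \ref{p:tubes} (1), we obtain
\[
|\langle\M_n^\star-\M,\Psi\rangle|\leq\varpi_\Psi(2e^{-\chi m/4})+C\big(\Delta_{n,m}+m^2e^{-\delta_1m/2}+n^2e^{-\delta n}\big)
\]
for all $n$ and $m$. Letting $n$, and then $m$, tend to infinity, Proposition \ref{p:symbolic} gives $\M_n^\star\to\M$.

Assume finally that $\phi$ is H\"older and that $\Psi$ is as in the statement. By Lemma \ref{l:hadamard}, we have $\varpi_\Psi(s)\leq Cs^{\alpha b}$. With $m=\lfloor n/4\rfloor$, all the terms on the right-hand side are exponentially small in $n$, uniformly in $\Psi$. This completes the proof.
\end{proof}

\end{document}
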